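\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\V}{\mathbb V}
\newcommand{\K}{\mathbb K}
\newcommand{\Ha}{\mathrm H}
\newcommand{\D}{\mathrm D}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Img}{\mathrm{Im}\,}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cov}{\langle n\rangle}

\begin{document}
\title{Classification of crossed modules for Lie $n$-algebras}
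\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crossed modules of Lie $n$-algebras are classified, for every $n$ and with no strongness assumption, by a nonabelian third cohomology set. For $n=2$ they are the crossed modules of Lang and Liu, who treated the strong ones, and a complete invariant consists of an ordinary third cohomology class, an isotropic subspace and two ranks. We also determine which classes have finite-dimensional representatives. When the kernel and cokernel are finite-dimensional, such representatives always exist for even $n$, and this fails for every odd $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

A crossed module of Lie algebras $\varphi:\m\to\g$ sits in an exact sequence
\begin{equation}\label{four}
0\longrightarrow\V\stackrel{i}{\longrightarrow}\m\stackrel{\varphi}{\longrightarrow}\g\stackrel{\pi}{\longrightarrow}\h\longrightarrow0,
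\end{equation}
in which $\h$ is a Lie algebra acting on $\V$. By a theorem of Gerstenhaber (\cite{Ger}, see also \cite{Wa}), once $\h$ and $\V$ are fixed, its only invariant up to equivalence is a class in $\Ha^3(\h,\V)$, and every class occurs. This requires infinite-dimensional algebras: if $\h$ and $\V$ are finite-dimensional, a class has a finite-dimensional representative exactly when it vanishes on a Levi subalgebra. That criterion goes back to Hochschild's work on Lie algebra kernels (\cite{Ho}).

Lang and Liu (\cite{LL}, surveyed in \cite{LL2}) defined crossed modules for the Lie $2$-algebras of \cite{BC}. Besides $\varphi$, such a crossed module contains a homotopy $\sigma:\g_0\otimes\m_0\to\g_1$, and it is called strong when $\sigma=0$. Their main theorem \cite[Theorem 5.10]{LL} classifies strong crossed modules by $\Ha^3(\h,\V)$. This leaves out one of their motivating examples, $\g\to\Der(\g)$. Gerstenhaber's theorem has also been extended to algebras over operads and to longer exact sequences in \cite{BMR,Das,LRW}. The operadic classification in \cite{LRW} requires the operad, the algebra and the module to be concentrated in degree zero, so it does not cover Lie $2$-algebras.

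We extend the definition of \cite{LL} to Lie $n$-algebras and classify all crossed modules by a nonabelian cohomology set $\mathcal H^3(\h,\V)$ (Theorem \ref{main}). The strong ones, and more generally the tame ones, are classified by $\Ha^3(\h,\V)$ for every $n$ (Theorem \ref{abelian}). Our proof also repairs a step in \cite{LL}, where the third cohomology of a free Lie $2$-algebra is taken to vanish (Remark \ref{gap}). For $n=2$, a crossed module is equivalent to a strong one if and only if $\sigma(\g_0,\ker\varphi_0)\subset\Img\varphi_1$ (Proposition \ref{strongify}), and we express the full classification through ordinary cohomology (Theorem \ref{two}).

We then give a necessary and sufficient condition for a class to have a finite-dimensional representative (Theorem \ref{finite}). For finite-dimensional $\h$ and $\V$ it holds automatically when $n$ is even, and it can fail for each odd $n$. In particular, the classification for Lie $2$-algebras is valid within finite dimensions, in contrast with Gerstenhaber's theorem.

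Several tools have earlier sources. Our twisted crossed modules are formal versions of special quasi $Q$-algebroids in the sense of \'Alvarez and Cueca (\cite{AC}, building on \cite{Meh}), who introduced the twisting to obtain Morita invariance. Passing to a small model and returning by rectification is the strategy of \cite{LRW}. Our splitting result is patterned on the minimal model theorem (\cite{Kon}), and our spans on Noohi's butterflies (\cite{No}).

Section \ref{s2} fixes notation for Lie $n$-algebras and their cohomology. Section \ref{s3} defines crossed modules and characterizes them by their mapping cones. Section \ref{s4} contains the classification, and Section \ref{s5} treats finite dimensions. All references to \cite{LL} are to its arXiv version.

\section{Background on Lie $n$-algebras}\label{s2}

\subsection{Basic notions}

We work over a field $\K$ of characteristic zero and fix $n\ge1$. Unless stated otherwise, graded spaces are nonzero in finitely many degrees and may be infinite-dimensional. We put $Z[1]_j=Z_{j-1}$ and use the Koszul sign rule.

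Let $X$ be positively graded, with symmetric coalgebra $S(X)$. A $Z$-valued {\bf function} of degree $p$ on $X$ is a linear map $S(X)\to Z$ of degree $p$. The projection $x:S(X)\to X$ is the {\bf coordinate}, and every function is a finite Taylor series $f(x)=\sum_j\frac1{j!}f_j(x,\dots,x)$. Functions are multiplied using the coproduct. They are differentiated, and functions of degree zero are substituted, as for formal power series. A function of degree zero between positively graded spaces is invertible if its linear part $f_1$ is.

A {\bf Lie $n$-algebra} is an $L_\infty$-algebra $\g=\g_0\oplus\dots\oplus\g_{n-1}$. Its codifferential acts on functions on $\g[1]$ as a derivation $Q$ of degree $-1$ with $Q^2=0$. This derivation is determined by $Qx=q(x)$, and the Taylor coefficients of $q$ are the suspended brackets $d=l_1,l_2,\dots$. A {\bf homomorphism} $\g\to\g'$ is a $\g'[1]$-valued function $f$ of degree zero on $\g[1]$ with $Qf=q'(f)$. We write $\Ha_j(\g)$ for the homology of $d$, and call $\g$ {\bf minimal} if $d=0$.

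\begin{thm}[{\cite{Kon}, \cite[Sections 10.4 and 11.4]{LV}}]\label{std}
Let $L$ be an $L_\infty$-algebra.
\begin{itemize}
\item[\rm(1)] $L$ is isomorphic to the product of a minimal $L_\infty$-algebra, its minimal model, and an acyclic complex with no higher brackets.
\item[\rm(2)] There is an $L_\infty$-quasi-isomorphism to $L$ from a (possibly unbounded) differential graded Lie algebra.
\end{itemize}
\end{thm}

Restricting the map in (2) to the cycles of degree zero gives an ordinary Lie algebra $\fa$ and a homomorphism $\fa\to L$ that is surjective on $\Ha_0$.

\subsection{Cohomology}\label{coh}

A {\bf module} over a Lie $n$-algebra $\g$ is a space $\V=V_0\oplus\dots\oplus V_{n-1}$ with an $\End(\V[1])$-valued function $\phi$ of degree $-1$ on $\g[1]$ such that $Q\phi=\phi\phi$. Let $C^p(\g,\V)$ be the space of $\V[1]$-valued functions of degree $1-p$ on $\g[1]$, and put
\[
\D\omega=Q\omega-\phi\,\omega .
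\]
This is the Chevalley--Eilenberg complex, with cohomology $\Ha^p(\g,\V)$. For $n=2$ it is the complex used in \cite{LL}, up to suspension signs.

We shall need the Postnikov tower of a minimal algebra $L$ in nonnegative degrees. Each $L_{\le j}=L/L_{>j}$ is a quotient algebra, $L_0$ is a Lie algebra, and $L_j$ is an $L_0$-module, which we place in degree zero when it is used as coefficients. For $j\ge1$, counting degrees shows that the coordinate $z_j$ along $L_j$ satisfies
\begin{equation}\label{post}
Qz_j=\phi(z_0)z_j+\omega_j(z_0,\dots,z_{j-1}).
\end{equation}
Here $\omega_j\in C^{j+2}(L_{\le j-1},L_j)$ is a cocycle because $Q^2=0$. Consequently, the lifts of a homomorphism $f:\fa\to L_{\le j-1}$ to $L_{\le j}$ are the cochains $\zeta\in C^{j+1}(\fa,L_j)$ with
\begin{equation}\label{obs}
\D\zeta=f^*\omega_j .
\end{equation}

\subsection{Gauge flows}

The next lemma is the usual gauge action on Maurer--Cartan elements (see \cite{Kon}). Give $dt$ degree $-1$ and put $\tilde Q=Q+dt\,\partial_t$.

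\begin{lem}\label{flow}
Let $f:\fa\to L$ be a homomorphism of nonnegatively graded $L_\infty$-algebras. Let $q$ be the structure function of $L$ and $J$ its Jacobian. Let $u$ be an $L[1]$-valued function of degree $1$ on $\fa[1]$ with $u(0)=0$. Then the $dt$-component of the equation $\tilde Q(f^t+dt\,u)=q(f^t+dt\,u)$, namely
\[
\partial_tf^t=Qu-J(f^t)u,
\]
has a unique solution that is polynomial in $t$ and satisfies $f^0=f$. Every $f^t$ is a homomorphism.
\end{lem}

\begin{proof}
Since $u(0)=0$, the Taylor coefficient of order $j$ on the right involves only coefficients of $f^t$ of lower order. This gives existence and uniqueness.

Put $\tilde f=f^t+dt\,u$ and $\Omega=\tilde Q\tilde f-q(\tilde f)$. By construction $\Omega=Qf^t-q(f^t)$, which vanishes at $t=0$. The identity $Jq=0$ gives $\tilde Q\Omega=J(\tilde f)\Omega$. The $dt$-component of this equation has the form $\partial_t\Omega=A^t\Omega$, where $A^t$ is linear in $u$ and so vanishes at the origin. Induction on the order gives $\Omega=0$.
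\end{proof}

\section{Crossed modules of Lie $n$-algebras}\label{s3}

\subsection{Definition of crossed modules}

Let $\g$ be a Lie $n$-algebra with $Qx=b(x)$. Let $\m$ be a graded space in degrees $0,\dots,n-1$, and let $k$ be the coordinate on $\m[1]$.

\begin{defi}\label{cm}
A {\bf crossed module of Lie $n$-algebras} consists of a Lie $n$-algebra structure $\g\triangleright\m$ on $\g\oplus\m$ of the form
\[
Qx=b(x),\qquad Qk=c(x,k),\qquad c(x,0)=0,
\]
and a homomorphism $\Pi:\g\triangleright\m\to\g$ with $\Pi(x,0)=x$, such that
\begin{equation}\label{peiffer}
\partial_kc(x,k)=\phi\big(\Pi(x,k)\big),\qquad \partial_k\Pi(x,k)=\rho\big(\Pi(x,k)\big),
\end{equation}
where $\phi(x)=\partial_kc(x,0)$ and $\rho(x)=\partial_k\Pi(x,0)$.
\end{defi}

Thus $\g$ is a subalgebra of $\g\triangleright\m$, $\m$ is an ideal, and $\phi$ is the action of $\g$ on $\m$. The first equation in \eqref{peiffer} says that $\g\triangleright\m$ acts on $\m$ through $\Pi$. For $n=1$ this is the Peiffer identity, and the second equation is automatic.

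For $n=2$ we recover \cite[Definition 3.2]{LL}. Indeed, by \cite[Lemma 3.1]{LL}, the structure $\g\triangleright\m$ amounts to an action by derivations, and up to suspension signs $\rho(x)=\varphi+\sigma(x,\cdot)$. The second equation in \eqref{peiffer} reads $\Pi_2(\alpha,\beta)=\Pi_2(\varphi\alpha,\beta)$ for $\alpha,\beta\in\m_0$, which by antisymmetry is their condition (iv). Given this, the terms of order one in the first equation are their condition (i), and the terms of order two are (ii) and (iii).

\subsection{Twisted crossed modules}

Let $\g$ and $\m$ be graded spaces in degrees $0,\dots,n-1$. The space $(\g\oplus\m[1])[1]$ has coordinates $x$ and $y$, and we regard $y$ as an $\m[1]$-valued function of degree $-1$.

\begin{defi}
A {\bf twisted crossed module} $E$ on $(\g,\m)$ is a Lie $(n+1)$-algebra structure on $\g\oplus\m[1]$ that is affine in $y$:
\begin{equation}\label{tw}
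Qx=b(x)+\rho(x)y,\qquad Qy=\theta(x)+\phi(x)y.
\end{equation}
A {\bf twisted morphism} $f:E\to E'$ is a homomorphism of the form
\begin{equation}\label{twmor}
x'=G(x),\qquad y'=\lambda(x)+F(x)y.
\end{equation}
We call $E$ {\bf untwisted} if $\theta=0$, and $f$ untwisted if $\lambda=0$.
\end{defi}

The map $\varphi=\rho(0)$ gives an exact sequence \eqref{four} of graded spaces. We call $E$ {\bf reduced} if $\varphi=0$. A twisted morphism satisfies $G_1\varphi=\varphi'F(0)$, where $G_1$ is the linear part of $G$. It therefore induces maps $f_*$ on the kernel and the cokernel, and we call it a {\bf weak equivalence} if both are bijective. If $G_1$ and $F(0)$ are bijective, then \eqref{twmor} has an inverse of the same form. In particular, weak equivalences between reduced objects are isomorphisms.

\begin{defi}
A twisted crossed module is {\bf strong} if $\rho$ is constant, and {\bf tame} if $\pi\rho(x)=0$ and $\rho(x)i=0$. A twisted morphism is {\bf strong} if $G$ is linear and $F$ is constant, and {\bf tame} if $\pi'G$ is linear and $F(x)i$ is constant.
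\end{defi}

Strong implies tame, and both classes of morphisms are closed under composition and inversion. For $n=2$, tameness of a crossed module means $\Img\sigma\subset\Img\varphi_1$ and $\sigma(\g_0,\ker\varphi_0)=0$. These are the hypotheses under which \cite[Lemma 5.5]{LL} makes $\h$ a Lie $2$-algebra and $\V$ a module.

We say that a statement holds {\bf in all three versions} if it holds as written, and also with all objects and morphisms tame, and also with all of them strong.

For a space $\n$ in degrees $0,\dots,n-1$, let $T\n$ be the untwisted strong object on $(\n,\n)$ with coordinates $(k,\kappa)$ and
\[
Qk=\kappa,\qquad Q\kappa=0.
\]
It is acyclic, and its kernel and cokernel are zero.

\begin{lem}\label{extend}
Let $f:E\to E'$ be a twisted morphism and $\n\subset\m'$ a graded subspace. Let $x^t$ solve $\partial_tx^t=\rho'(x^t)k$ with $x^0=G(x)$. Then
\begin{equation}\label{ext}
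x'=x^1,\qquad y'=\lambda(x)+F(x)y+\kappa-\int_0^1\phi'(x^t)k\,dt
\end{equation}
is a twisted morphism $\tilde f:E\times T\n\to E'$ extending $f$. This holds in all three versions.
\end{lem}

\begin{proof}
Apply Lemma \ref{flow} to the composite $E\times T\n\to E\to E'$, with $u=(0,k)$ in the coordinates $(x',y')$. Substituting $(x^t,\,y^t+dt\,k)$ into \eqref{tw} gives the flow equations
\[
\partial_tx^t=\rho'(x^t)k,\qquad \partial_ty^t=\kappa-\phi'(x^t)k.
\]
Their solution at $t=1$ is \eqref{ext}. It has the form \eqref{twmor} because $x^t$ depends only on $x$ and $k$. In the strong case $x^1=G(x)+\varphi'k$. In the tame case $\pi'x^1=\pi'G(x)$, and the kernel of $E\times T\n$ is that of $E$. So $\tilde f$ is strong or tame, respectively.
\end{proof}

\begin{lem}\label{span}
Let $f:E\to E'$ be a twisted morphism between untwisted objects. There are an untwisted object $E''$ on $(\g\oplus\m',\m\oplus\m')$ and untwisted morphisms
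\[
E\stackrel{\pr}{\longleftarrow}E''\stackrel{\pr'}{\longrightarrow}E'
\]
such that $\pr$ is a weak equivalence and $\pr'_*=f_*\pr_*$. This holds in all three versions.
\end{lem}

\begin{proof}
Take $\n=\m'$ in Lemma \ref{extend}. By \eqref{ext} we may use $y'$ in place of $\kappa$ as a coordinate on $E\times T\m'$. Since $\tilde f$ is a homomorphism, in the coordinates $(x,k;y,y')$ we have
\begin{equation}\label{butterfly}
\begin{aligned}
Qx&=b(x)+\rho(x)y,& Qy&=\phi(x)y,\\
Qk&=\int_0^1\phi'(x^t)k\,dt-\lambda(x)+y'-F(x)y,\qquad& Qy'&=\phi'(x^1)y'.
\end{aligned}
\end{equation}
This is an untwisted object $E''$. The projection to $E$ and the map $\tilde f$ become $\pr=(x,y)$ and $\pr'=(x^1,y')$, which are untwisted. They have the stated effect on kernels and cokernels because $\tilde f$ extends $f$.

Finally, $\rho''(y,y')=(\rho(x)y,\,y'-F(x)y)$ is constant in the strong case. In the tame case it takes values in $\Img\varphi''=\Img\varphi\oplus\m'$ and vanishes on $\ker\varphi''=\{(iv,F(0)iv):v\in\V\}$. In both cases the change of coordinates is of the same kind as $f$, and hence so are $\pr$ and $\pr'$.
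\end{proof}

\subsection{Lie $(n+1)$-algebras associated to crossed modules}

For $n=2$, the Lie $3$-algebra on the mapping cone was constructed in \cite[Theorem 3.5]{LL}. We also need the converse.

\begin{thm}\label{cone}
The assignment $(b,c,\Pi)\mapsto(b,\rho,\phi)$ is a bijection from crossed modules on $(\g,\m)$ to the structures \eqref{tw} with $\theta=0$.
\end{thm}

\begin{proof}
Write $Q=Q_0+Q_1$, where $Q_0x=b$, $Q_0y=\phi y$, $Q_1x=\rho y$ and $Q_1y=0$. Let $J$ be the Jacobian of $b$. Sorting by powers of $y$, the equation $Q^2=0$ becomes
\[
\text{(a) }Q_0^2=0,\quad\text{(b) }Q_0\rho+\rho\phi=J\rho,\quad\text{(c) }Q_1(\phi y)=0,\quad\text{(d) }Q_1(\rho y)=0.
\]
As $y$ and $k$ have opposite parity, (c) and (d) say that the derivatives
\begin{equation}\label{sym}
(\partial_{\rho(x)k}\phi)(x)\,k'\qquad\text{and}\qquad(\partial_{\rho(x)k}\rho)(x)\,k'
\end{equation}
are symmetric in two copies $k,k'$ of the coordinate on $\m[1]$.

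Start with a crossed module. Then (a) and (b) are the terms of order at most one in $k$ of the equations $Q^2=0$ and $Q\Pi=b(\Pi)$ on $\g\triangleright\m$. By \eqref{peiffer}, the expressions \eqref{sym} are the second $k$-derivatives of $c$ and $\Pi$ at $k=0$, so they are symmetric. Moreover, \eqref{peiffer} shows that $x^t=\Pi(x,tk)$ solves $\partial_tx^t=\rho(x^t)k$ with $x^0=x$, and that
\begin{equation}\label{recover}
\Pi=x^1,\qquad c=\int_0^1\phi(x^t)k\,dt.
\end{equation}
Hence the assignment is well defined and injective.

Conversely, let $E$ be untwisted and define $c$ and $\Pi$ by \eqref{recover}. Apply Lemma \ref{span} to $f=\id$ and set $y=y'=0$ in \eqref{butterfly}. This shows that $(b,c)$ is a Lie $n$-algebra structure and that $\Pi$ is a homomorphism. By (d), the vector fields $\rho(\cdot)k$ and $\rho(\cdot)k'$ commute, so $\Pi(x,k+k')=\Pi(\Pi(x,k),k')$. The part linear in $k'$ is the second equation of \eqref{peiffer}. Now (c) says that the one-form $\phi(\Pi(x,k))\,dk$ is closed in $k$. By the Poincar\'e lemma it is the differential of its radial integral $c$, which is the first equation of \eqref{peiffer}.
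\end{proof}

From now on we identify a crossed module with its cone. A {\bf morphism of crossed modules} is an untwisted morphism of the cones.

\begin{rmk}\label{morphisms}
For $n=2$ write $F(x)=F(0)+\tau(x,\cdot)$. A morphism consists of a homomorphism $G$ and a module map $F(0)$ with homotopy $\tau$, subject to
\[
\partial_xG\cdot\rho=\rho'(G)F,\qquad\tau(\varphi\alpha,\beta)=-\tau(\varphi\beta,\alpha).
\]
Unlike \cite[Definition 3.3]{LL}, the first condition relates $\sigma$ to $\sigma'$. The second is imposed in \cite{LL} on elementary equivalences. Between strong crossed modules, our strong morphisms are those of \cite{LL}, and their elementary equivalences give tame morphisms.
\end{rmk}

\subsection{Examples}

\begin{ex}\label{der}
The crossed module $\fa\to\Der(\fa)$ of a Lie $2$-algebra $\fa$ has $\sigma(X+l_X,x)=-l_X(x,\cdot)$; see \cite[Example 3.8]{LL}. Suppose that $d$, $l_2$ and $l_3$ vanish on $\fa$, that $\dim\fa_0\ge2$ and that $\fa_1\ne0$. Then $\varphi=0$, while $l_X:\wedge^2\fa_0\to\fa_1$ is arbitrary. So this crossed module is reduced and has $\rho\ne0$.
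\end{ex}

\begin{ex}\label{small}
Let $n=2$ and let $\g_0,\g_1,\m_0,\m_1$ be lines, with scalar coordinates $x_0,x_1,y_0,y_1$ of degrees $-1,-2,-2,-3$ on the shifted cone. The formulas
\[
Qx_0=x_1+y_0,\qquad Qx_1=Qy_0=0,\qquad Qy_1=x_1y_0
\]
define a strong crossed module whose kernel and cokernel are both $\K$ in degree $1$.
\end{ex}

\section{Classification of crossed modules via $\mathcal H^3$}\label{s4}

\subsection{Reduced models and their realization}

\begin{pro}\label{split}
Every twisted crossed module $E$ is isomorphic to a product $R\times T\n$ with $R$ reduced. This holds in all three versions.
\end{pro}

\begin{proof}
Choose splittings $\m=\V\oplus\n$ and $\g=\h\oplus\n$ of \eqref{four}. Write $x=(h,z)$ and $y=(v,w)$, so that $\varphi(v,w)=(0,w)$. The function $Qz$ is affine in $y$ and equals $w$ at $x=0$. Replacing $w$ by $Qz$ is therefore an invertible change of coordinates of the form \eqref{twmor}, with $G=\id$ and $F(0)=\id$. The functions $Qx$ and $Qv$ are still affine in the new $y$, and now
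\[
Qz=w,\qquad Qw=0.
\]
So we again have a twisted crossed module, with $\rho$ replaced by $\rho F^{-1}$. In the strong case $F=\id$, and in the tame case $F(x)i=i$, so these properties are preserved.

The equations $z=w=0$ define a subalgebra $R$, which is a reduced twisted crossed module on $(\h,\V)$. If $E$ is tame, then $\rho_R=0$. Apply Lemma \ref{extend} to the inclusion $R\to E$ and the subspace $\n\subset\m$. The resulting morphism $R\times T\n\to E$ has $G_1(h,k)=(h,k)$ and $F(v,\kappa)=(v,\kappa)$, so it is an isomorphism.
\end{proof}

We call $R$ a {\bf reduced model} of $E$. It comes with twisted morphisms $R\to E\to R$ that induce the identity on $\h$ and $\V$ and are quasi-isomorphisms. A reduced model of a crossed module is in general twisted. The next result removes the twist again.

\begin{pro}\label{realize}
Let $R$ be a reduced twisted crossed module on $(\h,\V)$. Let $\fa$ be a Lie $n$-algebra and $f:\fa\to R$ a homomorphism that is surjective on $\Ha_0$. Then, for some $\n$, there is a strong twisted isomorphism from $R\times T\n$ to a crossed module. If $R$ and $\fa$ are finite-dimensional, so is $\n$.
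\end{pro}

\begin{proof}
We first enlarge $\fa$. Put $\mathfrak c_j=\h_{j+1}$ for $0\le j\le n-2$. Then $T\mathfrak c=\mathfrak c\oplus\mathfrak c[1]$ lies in degrees $0,\dots,n-1$, so $\fa\times T\mathfrak c$ is a Lie $n$-algebra. Apply Lemma \ref{flow} to $\fa\times T\mathfrak c\to\fa\to R$, taking for $u$ the tautological linear map $\mathfrak c[1]\to\h[1]$ of degree one. The homomorphism at $t=1$ has linear part $f_1+Qu-q_1u$, whose image is
\[
\Img f_1+\h_{\ge1}+d\h_{\ge1}.
\]
Since $R$ is reduced, $dR_1=d\h_1$. By the assumption on $\Ha_0$, the image therefore contains all of $\h$.

We may thus assume that $f=(h,v)$, where the linear part of the function $h$ is onto $\h$. Let $\n\subset\fa$ be the kernel of that linear part, and let $k$ be a linear projection $\fa[1]\to\n[1]$. Then $x=(h,k)$ is a coordinate system on $\fa[1]$. In these coordinates the homomorphism
\[
(h,k;\,v,Qk):\fa\longrightarrow R\times T\n
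\]
has the form $x\mapsto(x,\lambda(x))$. On $R\times T\n$, replace the coordinate $y=(v,\kappa)$ by $y-\lambda(x)$. This change is strong, keeps $Q$ affine in $y$, and does not alter $\rho$. Afterwards $x\mapsto(x,0)$ is a homomorphism, and \eqref{tw} gives $\theta=0$.
\end{proof}

\subsection{Classification}

Fix graded spaces $\h$ and $\V$ in degrees $0,\dots,n-1$. Let $\mathcal X(\h,\V)$ be the class of crossed modules whose cokernel and kernel are identified with $\h$ and $\V$. Let $\sim$ be the equivalence relation generated by the morphisms that induce the identity on both.

\begin{defi}
A {\bf nonabelian $3$-cocycle} is a reduced twisted crossed module $(\rho,b,\phi,\theta)$ on $(\h,\V)$. Two such cocycles are {\bf cohomologous} if they are related by a twisted morphism with $G_1=\id$ and $F(0)=\id$. The set of classes is denoted by $\mathcal H^3(\h,\V)$.
\end{defi}

If $Q_1$, $Q_0$ and $Q_{-1}$ are the parts of \eqref{tw} given by $\rho$, $(b,\phi)$ and $\theta$, the cocycle equations are
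\[
Q_1^2=0,\qquad[Q_1,Q_0]=0,\qquad Q_0^2+[Q_1,Q_{-1}]=0,\qquad[Q_0,Q_{-1}]=0.
\]
For finite-dimensional $\h$ and $\V$ they are finitely many quadratic equations in finitely many unknowns.

\begin{thm}\label{main}
Passing to a reduced model gives a canonical bijection
\[
\mu:\mathcal X(\h,\V)/_\sim\ \longrightarrow\ \mathcal H^3(\h,\V).
\]
Any two equivalent crossed modules $E,E'$ are joined by a single span $E\leftarrow E''\to E'$ of morphisms inducing the identity on $\h$ and $\V$, with $E''$ on $(\g\oplus\m',\m\oplus\m')$. This holds in all three versions.
\end{thm}

\begin{proof}
Step 1: $\mu$ is well defined. Let $E\to E'$ be a morphism inducing the identity on $\h$ and $\V$, and let $R,R'$ be reduced models. The composite $R\to E\to E'\to R'$ has $G_1=\id$ and $F(0)=\id$, so $R$ and $R'$ are cohomologous. The case of the identity morphism shows that the class does not depend on the choice of model.

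Step 2: $\mu$ is surjective. Let $R$ be a cocycle. By Theorem \ref{std}, there is a homomorphism from an ordinary Lie algebra to $R$ that is surjective on $\Ha_0$. Proposition \ref{realize} gives a crossed module with reduced model $R$. If $R$ is tame, then $\rho_R=0$ and this crossed module is strong.

Step 3: $\mu$ is injective. If $R$ and $R'$ are cohomologous, the composite $E\to R\to R'\to E'$ is a twisted morphism inducing the identity on $\h$ and $\V$. Apply Lemma \ref{span}, and identify the cokernel and kernel of $E''$ with $\h$ and $\V$ through $\pr_*$. This gives the required span.

Each step uses only statements that hold in all three versions.
\end{proof}

Forgetting the identifications, we see that weak equivalence classes of crossed modules correspond to isomorphism classes of reduced twisted crossed modules. In the tame and strong versions the invariant is abelian.

\begin{thm}\label{abelian}
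A tame crossed module induces a Lie $n$-algebra structure $b_\h$ on its cokernel and a module structure $\phi_\V$ on its kernel, determined by
\begin{equation}\label{induced}
\pi b(x)=b_\h(\pi x),\qquad\phi(x)i=i\phi_\V(\pi x).
\end{equation}
For every Lie $n$-algebra $\h$ and $\h$-module $\V$, the map $\mu$ identifies each of the following sets with $\Ha^3(\h,\V)$:
\begin{itemize}
\item[\rm(1)] the tame crossed modules inducing $\h$ and $\V$, modulo tame morphisms that are the identity on $\h$ and $\V$;
\item[\rm(2)] the strong crossed modules inducing $\h$ and $\V$, modulo strong morphisms that are the identity on $\h$ and $\V$.
\end{itemize}
\end{thm}

\begin{proof}
In both versions a reduced object has $\rho=0$, so it is given by
\[
Qh=b_\h(h),\qquad Qv=\theta(h)+\phi_\V(h)v.
\]
The equation $Q^2=0$ says that $b_\h$ is a Lie $n$-algebra structure, that $\phi_\V$ is a module structure, and that $\theta\in C^3(\h,\V)$ satisfies $\D\theta=0$. A tame twisted morphism between such objects that induces the identity is $h'=h$, $v'=v+\lambda(h)$, and so is strong. It is a homomorphism exactly when $b'_\h=b_\h$, $\phi'_\V=\phi_\V$ and $\theta'=\theta+\D\lambda$.

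By Theorem \ref{main}, it remains to check \eqref{induced}. Under a tame isomorphism $R\times T\n\to E$ inducing the identity, we have $\pi x=h$, and $y-iv$ is a function of $(h,k,\kappa)$. Applying $Q$ to $\pi x=h$ gives the first formula. The terms linear in $v$ in $Qy=\phi(x)y$ give the second.
\end{proof}

\begin{rmk}\label{gap}
For $n=2$, Remark \ref{morphisms} and Theorem \ref{abelian} show that the relation in (2) is also generated by the elementary equivalences of \cite{LL}. So (2) is their main theorem, in the form given at the end of their Section 5. Their proof, and their first definition of the equivalence relation, use the vanishing of $\Ha^3$ on the free Lie $2$-algebra generated by the complex underlying $\h$. This vanishing can fail. Let $\h$ and $\V$ be $\K$ in degree $1$. Every chain map from $\h$ to a Lie $2$-algebra is a strong homomorphism, so $\h$ is free on its underlying complex. Yet $\D=0$ and $\Ha^3(\h,\V)=\Hom(\odot^2\h_1,V_1)=\K$. Example \ref{small} represents a nonzero class, since its reduced model is $Qy_1=-x_1^2$.
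\end{rmk}

\begin{pro}\label{strongify}
For a crossed module $E$ with reduced model $R$, the following are equivalent:
\begin{itemize}
\item[\rm(1)] $E$ is isomorphic to a strong crossed module;
\item[\rm(2)] $E$ is weakly equivalent to a tame crossed module;
\item[\rm(3)] $\rho_R=0$.
\end{itemize}
For $n=2$ they hold if and only if $\sigma(\g_0,\ker\varphi_0)\subset\Img\varphi_1$.
\end{pro}

\begin{proof}
Clearly (1) implies (2). An isomorphism of reduced objects satisfies $\partial_xG\cdot\rho=\rho'(G)F$ and so preserves the vanishing of $\rho$. Hence (2) implies (3).

Assume (3), and let $(G,F,\lambda):E\to R\times T\n$ be a twisted isomorphism. Its target is strong, and it remains strong when its coordinate $y'$ is replaced by $y'-\lambda(G^{-1}x')$. The isomorphism is then untwisted, so $\theta'(G)=F\theta=0$. This proves (1).

Let $n=2$. Then $\rho_R$ is linear in $h$ for degree reasons. The construction in Proposition \ref{split}, together with $\pi\varphi=0$, shows that it is $\pi\sigma(sh,iv)$, where $s$ is the chosen section of $\pi$. Finally, $\sigma(\varphi\alpha,iv)=-\sigma(\varphi iv,\alpha)=0$, so the vanishing of $\rho_R$ is the stated condition.
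\end{proof}

In particular, Example \ref{der} is not equivalent to any strong crossed module.

\subsection{The case of Lie $2$-algebras}

Let $\ft$ be a minimal (that is, skeletal) Lie $2$-algebra and $U$ a $\ft_0$-module. Coboundaries in $C^3(\ft,U[1])=C^4(\ft,U)$ vanish on $\odot^2\ft_1$, because $d=0$ and $\ft_1$ acts trivially. A class $\omega\in\Ha^3(\ft,U[1])$ therefore defines a $U$-valued symmetric form on $\ft_1$. A subspace on which this form vanishes is called {\bf isotropic}.

\begin{thm}\label{two}
Weak equivalence classes of crossed modules of Lie $2$-algebras correspond bijectively to isomorphism classes of data $(\ft,U,\omega,W,r,r')$, where
\begin{itemize}
\item $\ft$ is a skeletal Lie $2$-algebra and $U$ is a $\ft_0$-module;
\item $\omega\in\Ha^3(\ft,U[1])$, and $W\subset\ft_1$ is an isotropic subspace;
\item $r$ and $r'$ are cardinal numbers, the ranks of the differentials of the cokernel and the kernel.
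\end{itemize}
A crossed module is isomorphic to a strong one if and only if $W$ is a $\ft_0$-submodule.
\end{thm}

Here an isomorphism of data is an isomorphism of Lie $2$-algebras, not necessarily linear, together with a compatible isomorphism of modules. It must match $\omega$ and $W$, and the two ranks must agree.

\begin{proof}
By Theorem \ref{main} we have to classify reduced twisted crossed modules. Their underlying Lie $3$-algebras $L$ have $L_0=\h_0$, $L_1=\h_1\oplus V_0$ and $L_2=V_1$. Counting degrees gives three facts.
\begin{itemize}
\item A Lie $3$-algebra structure on $L$ has the form \eqref{tw} if and only if $l_2(V_0,V_0)=0$, since no other bracket can have two arguments in $\V[1]$.
\item It is reduced if and only if $dL_2\subset V_0\subset\ker d$.
\item A homomorphism $f$ has the form \eqref{twmor} if and only if $f_1(V_0)\subset V_0'$. Indeed, a higher Taylor coefficient with one argument of positive degree takes values in $L'_2$, and with two such arguments it vanishes.
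\end{itemize}
The complement $\h_1$ is thus irrelevant, and we have to classify the pairs $(L,V_0)$ satisfying the first two conditions.

Write $L\cong M\times C$ with $M$ minimal and $C$ an acyclic complex. Then $C$ is determined by the ranks $r$ and $r'$ of $d$ on $L_1$ and $L_2$, and $V_0=W\oplus dC_2$ for a unique $W\subset M_1$. Homomorphisms of Lie $3$-algebras preserve the bracket of two cycles of degree one, so $l_2(V_0,V_0)=0$ is equivalent to $l_2(W,W)=0$. An isomorphism of pairs preserves $r$ and $r'$. It also gives an isomorphism $M\to L\to L'\to M'$ carrying $W$ to $W'$, because the linear part of this composite is the induced map on homology. Conversely, $(M,W,r,r')$ determines the pair.

By \eqref{post}, $M$ is given by $\ft=M_{\le1}$, $U=M_2$ and a cocycle $\omega_2\in C^4(\ft,U)$, whose component on $\odot^2\ft_1$ is the bracket. Put $\omega=[\omega_2]$. An isomorphism $M\to M'$ has the form
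\[
(z_0,z_1,z_2)\longmapsto\big(g(z_0,z_1),\ Az_2+\zeta(z_0,z_1)\big),
\]
where $g$ and $A$ are compatible isomorphisms and $\D\zeta=g^*\omega_2'-A\omega_2$. Such a $\zeta$ exists exactly when $g$ and $A$ match the classes. This proves the bijection.

Finally, $\rho_R$ is the map $L_0\otimes V_0\to L_1/V_0$ induced by $l_2$. It vanishes if and only if $W$ is a submodule, so the last claim follows from Proposition \ref{strongify}.
\end{proof}

\begin{ex}
Let $\ft=\mathfrak{sl}_2\ltimes\K^2[1]$, $U=0$ and $r=r'=0$, and let $W$ be a line. In any reduced model of this class, $\h_1$ is a line complementary to $W$, and $b$ lets $\h_0=\mathfrak{sl}_2$ act on it by a diagonal matrix coefficient. This is a nonzero linear form on a perfect Lie algebra, so it is not a representation. Hence $Q_0^2\ne0$ for every cocycle in the class, and $\mathcal H^3$ cannot be assembled from cocycles in which $b$ is a Lie $2$-algebra structure on the cokernel.
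\end{ex}

\section{Finite-dimensional crossed modules}\label{s5}

\subsection{Covers of Lie algebras}

In this subsection, Lie algebras and the modules denoted by $U$ are finite-dimensional. Let $\fl=\fs\ltimes\mathfrak r$ be a Levi decomposition, and let $C^*(\fl,\fs;U)=C^*(\mathfrak r,U)^\fs$ be the relative cochain complex. We use three known results.
\begin{itemize}
\item[(A)] (Koszul, \cite{Kos1}.) The algebra $(\wedge\fs^*)^\fs\cong\Ha^*(\fs)$ is the exterior algebra on a graded space $P=\bigoplus P^j$, concentrated in odd degrees $j\ge3$. For $\mathfrak{sl}_N$ these degrees are $3,5,\dots,2N-1$.
\item[(B)] (Hochschild--Serre, \cite[Theorems 12 and 13]{HS}.) Pull $P$ back along $\fl\to\fs$. Then multiplication $\wedge P\otimes C^*(\fl,\fs;U)\to C^*(\fl,U)$ is a quasi-isomorphism.
\item[(C)] (Schneider, \cite[Theorem 5.3]{Mas}; see also \cite[Section 3]{Fel}.) The locally finite part $\mathcal U(\fl)^\circ$ of the dual of the enveloping algebra is injective as an $\mathfrak r$-module.
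\end{itemize}
The effacement of cohomology classes that we draw from (C) goes back to Koszul and Hochschild (\cite{Kos2,Ho}).

\begin{lem}\label{kill}
Let $p\ge2$ and $\omega\in\Ha^p(\fl,\fs;U)$. There are a finite-dimensional Lie algebra $\fl'$ with Levi subalgebra $\fs$ and a surjection $\fl'\to\fl$, equal to the identity on $\fs$, such that $\omega$ pulls back to zero in $\Ha^p(\fl',\fs;U)$.
\end{lem}

\begin{proof}
For $p=2$, let $\fl'=\fl\oplus U$ be the abelian extension defined by a relative cocycle representing $\omega$. The cocycle vanishes when one argument lies in $\fs$. Hence $\fs$ is a subalgebra of $\fl'$, and the projection $\fl'\to U$ is a relative cochain. Up to sign, its coboundary is the pulled back cocycle.

Let $p>2$. Matrix coefficients embed $U$ in a finite sum $I$ of copies of $\mathcal U(\fl)^\circ$. Since $\fs$ acts semisimply on $C^*(\mathfrak r,I)$, (C) gives $\Ha^p(\fl,\fs;I)=\Ha^p(\mathfrak r,I)^\fs=0$. A primitive of a cocycle representing $\omega$ takes values in a finite-dimensional submodule $U'$ with $U\subset U'\subset I$. By Weyl's theorem, $C^*(\fl,\fs;-)$ is exact on finite-dimensional modules. So $\omega$ is the image of a class in $\Ha^{p-1}(\fl,\fs;U'/U)$ under the connecting map. Apply induction to that class and use the naturality of the connecting map.
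\end{proof}

Choose a homogeneous basis $\{\xi_a\}$ of $P^{\le n+1}$. Let $\fl\cov$ be the Lie $n$-algebra obtained from $\fl$ by adding, for each $a$, one generator of degree $\deg\xi_a-2$ whose coordinate $\eta_a$ satisfies $Q\eta_a=\xi_a$. It contains $\fs\cov$, and the surjections in Lemma \ref{kill} extend to $\fl'\cov\to\fl\cov$. We have $\fl\langle1\rangle=\fl$, and for absolutely simple $\fs$ the algebra $\fs\langle2\rangle$ is the string Lie $2$-algebra of \cite{BC}.

\begin{lem}\label{cover}
Multiplication gives an isomorphism
\[
\Ha^*(\fl\cov,U)\cong\wedge P^{\ge n+2}\otimes\Ha^*(\fl,\fs;U).
\]
In particular:
\begin{itemize}
\item[\rm(1)] $\Ha^p(\fs\cov,U)=0$ for $1\le p\le n+1$, and $\Ha^{n+2}(\fs\cov,U)=P^{n+2}\otimes U^\fs$;
\item[\rm(2)] for $1\le p\le n+2$, the kernel of the restriction $\Ha^p(\fl\cov,U)\to\Ha^p(\fs\cov,U)$ is $\Ha^p(\fl,\fs;U)$.
\end{itemize}
\end{lem}

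\begin{proof}
The $\eta_a$ are even, so $C^*(\fl\cov,U)=\K[\eta]\otimes C^*(\fl,U)$. Consider the chain map
\[
\K[\eta]\otimes\wedge P\otimes C^*(\fl,\fs;U)\longrightarrow C^*(\fl\cov,U).
\]
Filter both sides by polynomial degree in $\eta$. The filtration is finite in each cohomological degree, and the associated graded map is a quasi-isomorphism by (B). So the map itself is one. The factor $\K[\eta]\otimes\wedge P^{\le n+1}$ is a polynomial de Rham complex and has cohomology $\K$. This proves the formula.

For (1), note that $C^*(\fs,\fs;U)$ is $U^\fs$ in degree zero. For (2), the only summand besides $\Ha^p(\fl,\fs;U)$ in the given range is $P^{n+2}\otimes U^\fl$, and it restricts injectively.
\end{proof}

\begin{pro}\label{lift}
Let $L$ be a finite-dimensional minimal Lie $(n+1)$-algebra.
\begin{itemize}
\item[\rm(1)] Every homomorphism from a semisimple Lie algebra $\fs$ to $L_0$ lifts to a homomorphism $\fs\cov\to L_{\le n-1}$. It lifts to $\fs\cov\to L$ if $P^{n+2}\otimes L_n^\fs=0$.
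\item[\rm(2)] Let $\fs$ be a Levi subalgebra of $L_0$. Its inclusion lifts to $\fs\cov\to L$ if and only if there are a finite-dimensional Lie $n$-algebra $\fa$ and a homomorphism $\fa\to L$ that is surjective on $\Ha_0$.
\end{itemize}
\end{pro}

\begin{proof}
By \eqref{obs}, the obstruction to lifting from $L_{\le j-1}$ to $L_{\le j}$ lies in $\Ha^{j+2}(\fs\cov,L_j)$. So (1) follows from Lemma \ref{cover}(1).

Suppose that $\fa\to L$ is given. By Theorem \ref{std} we may take $\fa$ minimal. By Levi's theorem, the surjection $\fa_0\to L_0$ has a homomorphic section over $\fs$. By (1), this section lifts to $\fs\cov\to\fa_{\le n-1}=\fa$. Its composite with $\fa\to L$ is the required lift.

Conversely, let $e:\fs\cov\to L$ be a lift. For $j=0,\dots,n$ we construct a finite-dimensional Lie algebra $\fl$ with Levi subalgebra $\fs$ and a homomorphism $f:\fl\cov\to L_{\le j}$ that is surjective in degree zero and agrees with $e$ on $\fs\cov$. For $j=0$, take $\fl=L_0$.

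Assume this is done for $j-1$. The class of $f^*\omega_j$ in $\Ha^{j+2}(\fl\cov,L_j)$ restricts to zero on $\fs\cov$, because the $L_j$-component $\zeta_e$ of $e$ is a primitive there. By Lemma \ref{cover}(2), the class lies in $\Ha^{j+2}(\fl,\fs;L_j)$. After replacing $\fl$ by the algebra $\fl'$ of Lemma \ref{kill}, we can therefore solve $\D\zeta=f^*\omega_j$.

On $\fs\cov$, the difference $\zeta-\zeta_e$ is a cocycle of degree $j+1$, where $2\le j+1\le n+1$. By Lemma \ref{cover}(1) it equals $\D\beta$ for some cochain $\beta$. Extend $\beta$ to a cochain on $\fl\cov$ and replace $\zeta$ by $\zeta-\D\beta$. This gives a lift of $f$ to $L_{\le j}$ that agrees with $e$. At $j=n$, take $\fa=\fl\cov$.
\end{proof}

\subsection{Classification in finite dimensions}

\begin{thm}\label{finite}
Let $\h$ and $\V$ be finite-dimensional. Statements {\rm(1)} and {\rm(2)} hold in all three versions.
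\begin{itemize}
\item[\rm(1)] Let $E\in\mathcal X(\h,\V)$, let $L$ be the minimal model of its cone, and let $\fs$ be a Levi subalgebra of $L_0$. Then $E$ is equivalent to a finite-dimensional crossed module if and only if the inclusion of $\fs$ lifts to a homomorphism $\fs\cov\to L$. This is the case whenever $P^{n+2}\otimes L_n^\fs=0$.
\item[\rm(2)] If $n$ is even, Theorems \ref{main} and \ref{abelian} remain true when all crossed modules, including those used to generate $\sim$, are required to be finite-dimensional.
\item[\rm(3)] For every odd $n$, there are a finite-dimensional Lie $n$-algebra $\h$, a finite-dimensional module $\V$ and a class in $\Ha^3(\h,\V)$ with no finite-dimensional representative, strong or not.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $R$ be a reduced model of $E$. It is finite-dimensional, and there are quasi-isomorphisms in both directions between $R$ and $L$. In particular, $L$ is finite-dimensional.

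Suppose that $E'\sim E$ is finite-dimensional. The inclusion of $\g'$ in the cone $E'$ is a homomorphism that is surjective on $\Ha_0$. Compose it with the quasi-isomorphisms $E'\to R\to L$ and apply Proposition \ref{lift}(2) to obtain the lift.

Conversely, if the lift exists, Proposition \ref{lift}(2) gives a finite-dimensional Lie $n$-algebra $\fa$ and a homomorphism $\fa\to L\to R$ that is surjective on $\Ha_0$. Proposition \ref{realize} then gives a finite-dimensional crossed module with reduced model $R$, which is strong if $\rho_R=0$. It is equivalent to $E$ by Theorem \ref{main}. The last claim is Proposition \ref{lift}(1).

(2) If $n$ is even, then $P^{n+2}=0$ by (A). By (1), every class has a finite-dimensional representative. The span in Theorem \ref{main} between two such representatives is finite-dimensional.

(3) Let $\h=\fs=\mathfrak{sl}_N$ with $2N-1\ge n+2$, and let $\V$ be the trivial module $\K$ in degree $n-1$. Choose $0\ne\theta\in P^{n+2}\subset C^{n+2}(\fs,\K)=C^3(\h,\V)$. The corresponding reduced model is minimal, with $L_0=\fs$, $L_n=\K$ and $\omega_n=\theta$. By \eqref{obs}, a lift $\fs\cov\to L$ would be a primitive of $\theta$ on $\fs\cov$. There is none by Lemma \ref{cover}(1), so the claim follows from (1).
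\end{proof}

For $n=1$, the condition in (1) says that the class restricts to zero in $\Ha^3(\fs,\V)$, which is Hochschild's criterion. For $n=2$, every class in $\Ha^3(\h,\V)$, with $\h$ and $\V$ finite-dimensional, is represented by a finite-dimensional strong crossed module.

\end{document}
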